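# Self-replication of spikes in three-scale reaction diffusion models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a single spike can self-replicate forever in a reaction diffusion system. Our models have one activator, two fast inhibitors and skew-gradient kinetics. On the line, generic kinetics obey an exact alternative: either there is a stable standing pulse of negative energy, or the number of spikes of a generic solution of negative energy tends to infinity. New spikes arise only by division. For large space-scale separation, an algebraic inequality at the fold of the critical manifold makes every standing pulse and burst unstable, and so forces replication. On a long interval, it makes a spike divide until a stable pattern fills the domain.

## 1. Introduction

Franci and Sepulchre [10] proposed a reaction diffusion model with one activator and two adaptation variables, acting on three separated scales, as a template for multi-scale pattern formation. They built singular skeletons for stationary groups of spikes, called standing bursts, and observed numerically that a brief local stimulus grows into such a group. As in the two-scale theory [6], their construction rests on an inequality that keeps the skeleton away from the fold of the critical manifold. They did not prove that the patterns are stable or that they emerge from a stimulus.

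We ask what a local stimulus does when the fold cannot be avoided. The expected answer is *self-replication*: the spike widens, breaks in two, and its descendants do the same. Kerner and Osipov described this local breakdown [14]. Self-replication became a central topic in pattern formation after the simulations [19, 20] and the experiments [16].

The mathematical theory has concentrated on the ingredients of the process. Nishiura and Ueyama [18] attributed it to the disappearance of the stable pulse in a saddle-node bifurcation, together with an orbit leading from one pulse to two. The disappearance and destabilization of pulses have been analyzed in many models [7, 15, 11, 24], and reduced equations near the saddle-node predict which pulses start to split [8]. However, Carter, Rademacher and Sandstede [2] note that even the first connecting orbit had been found only numerically. We know of no published proof that the splitting is completed and repeated.

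We give such a proof for skew-gradient systems with fast inhibitors. In this class the connecting orbit need not be assumed. For generic kinetics with strong long-range inhibition, the absence of a stable pulse of negative energy is *equivalent* to unlimited replication of generic data of negative energy. In the three-scale limit we verify this absence from the sign of one number, evaluated at the fold. The small parameters stay fixed while the number of spikes grows without bound.

The proof does not follow individual divisions. It combines a rigidity property of stable steady states with a Baire category argument for the evolution. The skew-gradient framework and its instability criterion are due to Yanagida [23]. Our Lyapunov function is a nonlinear version of those used for the FitzHugh–Nagumo system in [3, 4]. Our transversality lemma adapts the approach of Joly and Risler for gradient systems [13].

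Section 2 introduces the models and Section 3 the basic tools. Section 4 examines stable steady states on the fine scale, and Section 5 on the medium and gross scales. Section 6 states the self-replication theorems. Section 7 gives examples organized by the pitchfork and by the winged cusp, and Section 8 discusses what remains open. The proofs are in the appendices.

## 2. A class of three-scale reaction diffusion models

We consider
$$
\begin{aligned}
u_t&=\delta^2u_{xx}+H_u(u,w,z),\\
\tau_ww_t&=w_{xx}-H_w(u,w,z),\\
\tau_zz_t&=\eta^{-2}z_{xx}-H_z(u,w,z),
\end{aligned}\tag{2.1}
$$
with $0<\delta,\eta\le1$. The domain $\Omega$ is either $\mathbb R$, or $[0,L]$ with $L\ge1$ and no-flux boundary conditions. The three spatial scales are $\delta$, $1$ and $\eta^{-1}$. We write $v=(w,z)$ and $U=(u,v)$.

Fix a compact rectangular box $\mathcal R=\mathcal R_u\times\mathcal R_v\subset\mathbb R^3$ with the rest state $0$ in its interior. The potential $H$ belongs to the Banach space
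$$\mathcal B=\{H\in C^4(\mathcal R):H(0)=0,\ \nabla H(0)=0\}.$$
Two hypotheses, with fixed constants $\gamma,K,\theta>0$, hold throughout.

* **(H1) Fast inhibition.** The field $(H_u,-H_w,-H_z)$ points strictly inward on every face of $\mathcal R$. On $\mathcal R$ we have $H_{vv}>\gamma I$ and $|H_{uv}|<K$. Moreover $0<\tau_w,\tau_z\le\gamma^2/(4K^2)$.
* **(H2) Threshold.** The level $\theta$ is interior to $\mathcal R_u$. We have $H_{uu}<-\gamma$ for $u\le\theta$, and $H_u(\theta,v)<0$ for all $v$.

The stable part $\{H_u=0,\ H_{uu}\le0\}$ of the critical manifold then splits into two compact sets: a lower branch $S^-\subset\{u<\theta\}$ and an upper branch $S^+\subset\{u>\theta\}$. Over each $v$ there is exactly one point of $S^-$. It maximizes $H(\cdot,v)$ on $\{u\le\theta\}$, so
$$H(u,v)\ge H(0,v)\ge\tfrac\gamma2|v|^2\qquad\text{on }S^-.\tag{2.2}$$

The remaining hypotheses are assumed only where stated.

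* **(H3) Bistability.** Over each $v$ there is at most one point of $S^+$, and $H_w<0$ on $S^+$.
* **(H4) Fold inequality.** $S^+$ has a point $(u_1,0)$ over $v=0$, and $H>0$ on $S^+\cap\{z=0\}$.
* **(H5) Strong inhibition.** There is $v_1\in\mathcal R_v$ such that $H(u,v_1)<0$ for all $u\ge\theta$ in $\mathcal R_u$.

To count spikes, fix $\theta'>\theta$ such that $H(u,0)<0$ on $(0,\theta']$ and $u>\theta'$ on $S^+$. Any $\theta'$ close to $\theta$ will do. A *spike* is a component of $\{x:u>\theta\}$ on which $u$ exceeds $\theta'$ somewhere. Small ripples around $\theta$ are therefore not counted. We denote by $N(t)$ the number of spikes at time $t$.

The phase space $X$ is the open set of functions in the Sobolev space $H^2(\Omega;\mathbb R^3)$ that satisfy the boundary conditions and take values in the interior of $\mathcal R$. *Generic* means outside a meager set. A *pulse* is a nonzero steady state in $X$ for $\Omega=\mathbb R$. It may have any number of spikes, so standing bursts are pulses. A steady state is *stable* if its linearization has no spectrum with positive real part, and *unstable* otherwise.

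## 3. Methodology

### 3.1. Energy and the genealogy of spikes

Set
$$J(u,v)=\int_\Omega\Big(\frac{\delta^2}2u_x^2-\frac12w_x^2-\frac1{2\eta^2}z_x^2-H(u,v)\Big)dx.$$
The activator descends along the gradient of $J$ and the inhibitors ascend along it. Let $G(u)$ be the maximum of $J(u,v)$ over all $v\in H^1$ with values in $\mathcal R_v$. The *energy* is
$$\mathcal E(u,v)=2G(u)-J(u,v).$$
We have $\mathcal E\ge G\ge J$, with equality at steady states. The rest state has zero energy. Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Omega)$.

**Proposition 3.1.** *Every $U_0\in X$ generates a global solution in $X$, and the following hold.*

*a) The energy decreases:*
$$\frac{d\mathcal E}{dt}\le-\frac12\big(\|u_t\|^2+\tau_w\|w_t\|^2+\tau_z\|z_t\|^2\big).\tag{3.1}$$

*b) For $0\le s<t$, every connected component of $\{u>\theta\}$ in $\Omega\times[s,t]$ meets $\Omega\times\{s\}$.*

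*c) Under (H4), for small $\delta$ there is a nonempty open set of data of negative energy for which $\{u_0>\theta\}$ consists of a single spike. The bound on $\delta$ is uniform in $\eta$, in $\Omega$, and for potentials near $H$.*

We call the data in c) *one-spike stimuli*. By b), excitation never appears spontaneously, so the number of excited intervals can increase only by division. In a solution issued from a one-spike stimulus, every spike descends from the initial one. The proposition is proved in Appendix A.

### 3.2. The geometry of the fold inequality

Along a steady state the *pressure*
$$P=\frac{\delta^2}2u_x^2-\frac12w_x^2-\frac1{2\eta^2}z_x^2+H(u,v)\tag{3.2}$$
is independent of $x$. Pulses have $P=0$.

This explains (H4). On the slow portions of the classical singular standing pulse we have $z=0$ and $w_x^2/2=H$. The singular orbit leaves rest along $S^-$, jumps to $S^+$, and must turn back at a zero of $H$. By (H3), $H$ decreases along $S^+\cap\{z=0\}$ as $w$ increases toward the fold. For an N-shaped nonlinearity, the inequality in (H4) therefore reads
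$$H(\text{fold})>H(\text{rest}).$$
It says that the orbit reaches the fold before it can turn. This reverses the fold-avoidance condition of [6] and [10, Appendix B].

This picture does not exclude all pulses. Orbits can also follow the middle branch, oscillate around it, or carry so many spikes that $z$ changes by an amount of order one. The next two sections show that no such pulse is stable.

## 4. Fine-scale analysis: plateaus and fronts

On the scale $\delta$ the inhibitors are frozen, and they hardly respond to a perturbation of that width. A stable steady state must therefore resemble a stable solution of a scalar equation. Steady states on an interval are extended to $\mathbb R$ by reflection.

**Proposition 4.1.** *Assume (H3). Let $\delta_n,\eta_n\to0$ and $H_n\to H$ in $\mathcal B$. Let $(u_n,v_n)$ be corresponding stable steady states on domains $\Omega_n$, and let $x_n\in\mathbb R$. Along a subsequence, $v_n(x_n)\to\bar v$ and $u_n(x_n+\delta_ny)\to\bar u(y)$ in $C^2_{\rm loc}$, where $\bar u$ is one of the following:*

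*(i) the constant given by the point of $S^-$ over $\bar v$;*

*(ii) the constant given by the point of $S^+$ over $\bar v$;*

*(iii) a front joining these two points, with $\bar u'\ne0$ everywhere.*

*In each case $\frac12\bar u'^2+H(\bar u,\bar v)$ is constant and equals the value of $H$ at the point or points concerned.*

No layer structure is assumed in this statement, and the limit may lie on the fold. The proof is in Appendix B.

## 5. Medium and gross-scale analysis: instability of standing pulses and bursts

On the medium scale, $w$ is strictly concave along the upper branch, so a stable pattern keeps returning to $S^-$. By (2.2), its pressure then controls the gross-scale variable $z$. If the pressure were small, $z$ would be small, and the fold inequality would make the pressure large. This contradiction leads to the following theorem, proved in Appendix B.

**Theorem 5.1.** *Assume (H3) and (H4). There are constants $\delta_0,c,C>0$ and a neighborhood $\mathcal N$ of $H$ in $\mathcal B$ such that the following hold for all $\delta,\eta<\delta_0$ and all potentials in $\mathcal N$.*

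*a) Every pulse is unstable.*

*b) For every $L\ge1$, every nonzero stable steady state on $[0,L]$ has $P\ge c$. Its activator crosses the level $\theta$ transversally, and its spikes have length at most $C$. Every subinterval $I$ with $|I|\ge C/\eta$ meets at least $c|I|$ spikes.*

No relation between $\delta$, $\eta$ and $L$ is required. In particular, the ultra-long-range inhibitor cannot confine a stable burst, however many spikes the burst contains.

## 6. Self-replication

### 6.1. Unlimited replication on the line

The first result needs no separation of spatial scales. It makes the disappearance criterion of [18] exact in our class.

**Theorem 6.1.** *Let $\Omega=\mathbb R$ and fix $\delta,\eta\in(0,1]$. For a generic $H$ in the open subset of $\mathcal B$ defined by (H1), (H2) and (H5), exactly one of the following holds.*

*a) There is a stable pulse of negative energy, and $N(t)$ stays bounded for a nonempty open set of data of negative energy.*

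*b) There is no stable pulse of negative energy, and $N(t)\to\infty$ for a generic datum of negative energy.*

Theorem 5.1 selects the second case.

**Theorem 6.2.** *Let $\Omega=\mathbb R$ and assume (H3)–(H5). After shrinking $\delta_0$ and $\mathcal N$, the following holds for all $\delta,\eta<\delta_0$ and a generic potential in $\mathcal N$. For a generic $U_0\in X$,*
$$\text{either}\quad U(t)\to0\ \text{ in }H^1\qquad\text{or}\quad N(t)\to\infty .$$
*In particular, a generic one-spike stimulus divides forever. For such a stimulus, the total length of $\{u(\cdot,t)>\theta\}$ is bounded by a constant times $N(t)$ for all $t$.*

The last bound shows that the excited set grows only by gaining spikes. Both theorems are proved in Appendix C. The energy controls the number of spikes from below, so a solution that stops replicating approaches a finite superposition of pulses. If one of those pulses is unstable, an arbitrarily small change of the datum lowers the final energy by a definite amount. This can happen only on a meager set.

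### 6.2. Filling a bounded domain

On an interval, neither (H5) nor a perturbation of the kinetics is needed. The proof is in Appendix D.

**Theorem 6.3.** *Let $H$ be real analytic and satisfy (H3) and (H4). Let $\delta,\eta<\delta_0$ and $L\ge C/\eta$. For a generic $U_0\in X$, the solution on $[0,L]$ converges either to rest or to a stable pattern as in Theorem 5.1 b). For a generic one-spike stimulus the second case occurs, and*
$$N(t)\ge cL\qquad\text{for all large }t.$$

Here $z$ may be decoupled, by taking $H=H_0(u,w)+z^2/2$, so two components already suffice to fill a bounded domain. On the line, the strong inhibition (H5) serves to rule out an expanding excited plateau.

## 7. Modulation of self-replication

### 7.1. The pitchfork

Let $k(u)=(u-\frac15)(1-u)$ and consider
$$
\begin{aligned}
u_t&=\delta^2u_{xx}+u\,(k(u)-w-z),\\
\tau_ww_t&=w_{xx}+\tfrac12u^2-\kappa w,\\
\tau_zz_t&=\eta^{-2}z_{xx}+\tfrac12u^2-z/b,
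\end{aligned}\tag{7.1}
$$
with $b>0$, small $\tau_w,\tau_z$, and
$$\tfrac{27}{32}<\kappa<\tfrac98 .$$
The activator nonlinearity is an unfolded pitchfork with bifurcation parameter $w+z$. The potential is
$$H=-\tfrac14u^4+\tfrac25u^3-\tfrac1{10}u^2-\tfrac12u^2(w+z)+\tfrac\kappa2w^2+\tfrac1{2b}z^2 .$$

Choose $0<\nu\le0.01$ with $\kappa(0.16+\nu)<0.18$. Hypotheses (H1) and (H2) hold on $[-\nu,1.1]\times[-\nu,1]\times[-\nu,b]$ with $\theta=0.05$, and we may take $\theta'=0.3$.

The upper branch is $S^+=\{u\ge0.6,\ w+z=k(u)\}$. On it, $H_w\le\kappa(0.16+\nu)-0.18<0$, which gives (H3). At the fold $(0.6,0.16,0)$,
$$H=0.0128\,\big(\kappa-\tfrac{27}{32}\big)>0,$$
which gives (H4) with $u_1=1$. Theorem 6.3 therefore applies to (7.1) itself.

For $b\ge200$ and $u\ge0.05$ we have $H(u,0,0.24)\le-0.06u^2+0.0288/b<0$. So (H5) holds, and Theorem 6.2 applies to generic small perturbations of (7.1). Since $k(u)\le0.8u^2$, the stable rest state is then the only homogeneous equilibrium of (7.1). Replication thus occurs without any Turing instability.

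### 7.2. The winged cusp

For $0<b\le10^{-4}$ and $\alpha=-0.378+0.8b$, consider
$$
\begin{aligned}
u_t&=\delta^2u_{xx}-u^3+u-w^2-\alpha-bz,\\
\tau_ww_t&=w_{xx}+2uw-2.4w+1.2,\\
\tau_zz_t&=\eta^{-2}z_{xx}+b(u-z).
\end{aligned}\tag{7.2}
$$
Up to scaling, the first and third equations are those of [10]. The second has been changed so that the system derives from
$$H=\tfrac12u^2-\tfrac14u^4-u(w^2+\alpha+bz)+1.2(w^2-w)+\tfrac b2z^2 .$$

The rest state is $(-0.8,0.3,-0.8)$. We give all numbers before translating it to the origin. For small time constants, (H1) and (H2) hold on $[-11,1.18]\times[0,31]\times[-12,2]$ with threshold level $u=-0.6$. On $S^+$ we have $u\ge3^{-1/2}$ and $w<0.875$, so $H_w<-0.1$. In the slice $z=-0.8$ we find $H(\text{fold})-H(\text{rest})>0.04$. Theorems 5.1 and 6.3 therefore apply to (7.2).

### 7.3. The hysteresis

The classical FitzHugh–Nagumo kinetics $(f(u)-w,\ u-\kappa w)$, with $f$ cubic, never satisfy both (H3) and (H4). At the upper fold $(u_f,w_f)$, (H3) gives $\kappa w_f<u_f$. Hence
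$$H(\text{fold})<\int_0^{u_f}f\,du-\tfrac12u_fw_f=-\tfrac1{12}u_f^3f''(u_f/2)<0,$$
because $u_f/2$ lies to the left of the inflection point.

## 8. Discussion

### 8.1. The role of the structure

The skew-gradient form and the smallness of the inhibitor time constants are essential to our proof. The theorems do not cover the Gray–Scott model or the unmodified model of [10], and they do not settle the conjectures made there.

Replication up to any prescribed number of spikes does survive a loss of the structure. Fix $L$, a replicating solution from Theorem 6.3, and a late time. By continuous dependence, nearby data also reach at least $cL$ spikes under all sufficiently $C^1$-close kinetics, skew-gradient or not. Proposition 3.1 b) remains valid for such kinetics.

### 8.2. The course of the divisions

We obtain no growth rate for $N(t)$. We do not show that the daughters have the shape of their parent, nor that spikes never merge or die. Deciding between edge splitting and simultaneous splitting [8] requires a finer analysis of the passage through the fold.

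The exceptional data include the stable manifolds of the unstable pulses. Genericity of the potential is used in Theorem 6.2 only to make the set of pulses countable. It would be useful to prove this countability for (7.1) itself.

## Appendix A. Proof of Proposition 3.1 and two basic lemmas

Put
$$T=\operatorname{diag}(\tau_w,\tau_z),\quad M=\operatorname{diag}(1,T),\quad D=\operatorname{diag}(\delta^2,1,\eta^{-2}),\quad\Sigma=\operatorname{diag}(1,-1,-1).$$
Then (2.1) reads $MU_t=DU_{xx}+\Sigma\nabla H(U)$. The positive constants $c,C$ may change from line to line.

**Proof of Proposition 3.1.** The interior of $\mathcal R$ is invariant by the maximum principle [5]. Solutions are therefore global, and their dependence on the data is $C^1$ in $H^1$ [12]. Since $U_t$ solves a linear parabolic system with bounded coefficients, smoothing gives, uniformly in the datum,
$$\|U_x(t)\|_\infty\le C,\qquad\|U_t(t)\|_{H^1}^2\le C\int_{t-1}^t\|U_t\|^2\,ds\qquad(t\ge1).\tag{A.1}$$

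a) The functional $J(u,\cdot)$ is strongly concave on a closed convex set. It has a unique maximizer $v^*$, and the derivative of $G$ is $J_u(u,v^*)$. Along a solution, $J_u=-u_t$ and $J_v=Tv_t$. Strong concavity and the variational inequality at $v^*$ give $\gamma\|v^*-v\|^2\le\langle Tv_t,v^*-v\rangle$. Hence
$$\|v^*-v\|\le\gamma^{-1}\|Tv_t\|,\qquad0\le G-J\le\gamma^{-1}\|Tv_t\|^2.\tag{A.2}$$
Differentiation yields
$$\frac{d\mathcal E}{dt}=-\|u_t\|^2-\langle Tv_t,v_t\rangle+2\langle H_u(u,v)-H_u(u,v^*),u_t\rangle .$$
By (A.2) and (H1), the last term is at most
$$2K\gamma^{-1}\|Tv_t\|\,\|u_t\|\le\langle Tv_t,v_t\rangle^{1/2}\|u_t\|.$$
This proves (3.1).

b) Each component is bounded and relatively open. Let $C\ge\max|H_{uu}|$. By (H2), the function $y=e^{-Ct}(u-\theta)$ satisfies $y_t<\delta^2y_{xx}$ in the component. It vanishes on the relative boundary. Its positive maximum can therefore be attained only at time $s$.

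c) By (H4), $p=H(u_1,0)>0$. Let $v_0=0$. Let $u_0$ equal $u_1$ on an interval of length $\ell$ and descend to $0$ along smooth, strictly monotone flanks of width $\delta$ that cross $\theta$ transversally. Then $J(u_0,0)\le-p\ell+C\delta$. Moreover,
$$G(u_0)-J(u_0,0)\le\sup_v\big(K\|u_0\|_{L^1}\|v\|_\infty-c\|v\|_{H^1}^2\big)\le C(\ell+\delta)^2 .$$
The constants have the stated uniformity. Taking $\ell$ small and then $\delta$ small gives $\mathcal E<0$. This inequality and the shape of $\{u_0>\theta\}$ persist in a neighborhood in $X$. $\square$

**Lemma A.1.** *Let $\chi\equiv1$, or let $0\le\chi\le1$ be smooth with $\chi'$ compactly supported in the interior of $\Omega$. Every solution satisfies*
$$\int\chi\,\big(U_x\cdot DU_x+\gamma|U|^2\big)\le C\int_{\{u>\theta\}}\chi+\frac C{\eta^2}\int|\chi''|+\|U\|\,\|MU_t\|,\tag{A.3}$$
*with $C$ independent of $\delta,\eta,\Omega$. In particular, every nonzero steady state has $u>\theta$ somewhere.*

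**Proof of Lemma A.1.** Write $\nabla H(U)=\int_0^1H''(sU)U\,ds$. The mixed terms cancel in $U\cdot\Sigma\nabla H(U)$, so this quantity is at most $-\gamma|U|^2$ when $u\le\theta$. Elsewhere it is at most $C-\gamma|U|^2$. Multiply the equation by $\chi U$ and integrate by parts. $\square$

We also need a linear version of the energy. Let $B(x)$ be a bounded symmetric matrix field with $B_{vv}\ge\gamma I$ and $|B_{uv}|\le K$. Put
$$A_B=D\partial_x^2+\Sigma B.$$
For $\sigma\ge0$, the Hessian of the potential $\frac12h\cdot(B-\sigma\Sigma M)h$ obeys the same two bounds. Let $J_\sigma$, $G_\sigma$ and $\mathcal E_\sigma=2G_\sigma-J_\sigma$ be the quadratic forms built from this potential, where the maximum is now over all $h_v\in H^1$. Then
$$J_\sigma(h)\le G_\sigma(h_u)\le\mathcal E_\sigma(h),\qquad2G_\sigma(\varphi)\ge\int\delta^2\varphi_x^2+(\sigma-B_{uu})\varphi^2.\tag{A.4}$$

Suppose that $B$ depends on time and $Mh_t=A_Bh$. The function $g=e^{-\sigma t}h$ solves $Mg_t=(A_B-\sigma M)g$. The computation in a) gives
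$$\frac d{dt}\mathcal E_\sigma(g)\le-c\,\|(A_B-\sigma M)g\|^2+C\|B_t\|_\infty\|g\|^2.\tag{A.5}$$
To bound the last term we used that the maximizer has norm at most $K\|g_u\|/\gamma$.

**Lemma A.2.** *Let $\Phi\in X$ be a steady state and let $B=H''(\Phi)$.*

*a) In a half-plane $\operatorname{Re}\lambda>-c$, the spectrum of $M^{-1}A_B$ consists of isolated eigenvalues of finite multiplicity.*

*b) $\Phi$ is stable if and only if $G_0\ge0$.*

*c) A stable pulse with $\ker A_B=\mathbb R\Phi'$ is orbitally asymptotically stable in $H^1$.*

**Proof of Lemma A.2.** On an interval the resolvent is compact. On the line, $A_B$ is a relatively compact perturbation of $A_{H''(0)}$, and $\langle A_{H''(0)}h,h\rangle\le-\gamma\|h\|^2$. The analytic Fredholm theorem gives a).

If $G_0\ge0$, then $\mathcal E_0\ge0$. By (A.5), $\int_0^\infty\|h_t\|^2dt<\infty$ for every $H^1$ solution of the linearized equation. This excludes nonzero eigenvalues with $\operatorname{Re}\lambda\ge0$, and also Jordan blocks at $0$.

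For the converse we follow [23]. Suppose that $G_0$ takes a negative value. The function $\sigma\mapsto\inf_{\|\varphi\|=1}G_\sigma(\varphi)$ is continuous, and by (A.4) it vanishes at some $\sigma>0$. By (A.4) and the min-max principle, any essential spectrum of $G_\sigma$ is bounded below by a positive number. So the infimum is attained. The minimizer and its maximizing partner form a critical point of $J_\sigma$, that is, an eigenfunction with eigenvalue $\sigma$. This proves b).

In case c), $0$ is thus a simple eigenvalue, and the rest of the spectrum of the sectorial operator $M^{-1}A_B$ lies in a half-plane $\operatorname{Re}\lambda\le-c<0$. These are the hypotheses of the theorem on stability with asymptotic phase [12, Sections 5.1 and 5.4]. $\square$

## Appendix B. Proofs of Proposition 4.1 and Theorem 5.1

Constants in this appendix do not depend on $\delta$, $\eta$ or $\Omega$. Steady states satisfy
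$$\delta^2u''=-H_u,\qquad w''=H_w,\qquad z''=\eta^2H_z .$$
We use the inequality $\|f'\|_\infty^2\le4\|f\|_\infty\|f''\|_\infty$ on $\mathbb R$. It shows that $\delta u'$, $w'$ and $z'/\eta$ are bounded.

**Proof of Proposition 4.1.** These bounds give a limit that solves $\bar u''+H_u(\bar u,\bar v)=0$. As in the proof of Proposition 3.1 c), the inhibitors contribute at most $C\|\varphi\|_{L^1}^2$ to $G_0(\varphi)$. Stability and Lemma A.2 therefore imply
$$\int_{\Omega_n}\Big(\delta_n^2\varphi'^2-(H_n)_{uu}\varphi^2\Big)+C\|\varphi\|_{L^1}^2\ge0\qquad\text{for all }\varphi\in H^1(\Omega_n).$$
Insert $\varphi(x)=\psi((x-x_n)/\delta_n)$, with $\psi$ compactly supported, and divide by $\delta_n$. The last term tends to zero, so
$$q(\psi):=\int_{\mathbb R}\psi'^2-H_{uu}(\bar u,\bar v)\psi^2\ge0 .$$
If $x_n$ is within $O(\delta_n)$ of a point of reflection, recenter at that point. Then $\bar u$ is even, the inequality holds on each half-line with no boundary condition, and we add the two.

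The bounded function $p=\bar u'$ solves $p''+H_{uu}p=0$. For a cutoff $\zeta_\rho(y)=\zeta(y/\rho)$ equal to $1$ near the origin,
$$q(|p|\zeta_\rho)=\int p^2\zeta_\rho'^2\longrightarrow0\qquad(\rho\to\infty).$$
By the Cauchy–Schwarz inequality for $q$, the function $|p|$ solves the same linear equation. It is therefore $C^1$, so $p$ either vanishes identically or has no zero.

Thus $\bar u$ is constant or strictly monotone. Its limits are zeros of $H_u(\cdot,\bar v)$. They satisfy $H_{uu}\le0$, since $q\ge0$. Hypothesis (H3) leaves only the cases (i)–(iii). The last assertion is the first integral of the scalar equation. $\square$

**Proof of Theorem 5.1.** We argue by contradiction along sequences of nonzero stable steady states as in Proposition 4.1, passing to subsequences freely.

*Step 1: points near which the pattern visits the lower branch.* Let $x_n\in\mathbb R$ and $\rho_n\to\infty$. Let $\Lambda$ exceed the diameter of $\mathcal R$. The function $w_n(x)+\Lambda(x-x_n)^2/\rho_n^2$ has an interior minimum $y_n$ in $[x_n-\rho_n,x_n+\rho_n]$. There,
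$$|w_n'(y_n)|\le2\Lambda/\rho_n,\qquad w_n''(y_n)\ge-2\Lambda/\rho_n^2 .$$
The limit centered at $y_n$ has $H_w(\bar u(0),\bar v)\ge0$. By (H3), it is not of type (ii).

*Step 2: the pressure is bounded below.* Suppose that $P_n\to P\le0$.

Choose $x_n$ where $|z_n|$ is maximal, so that $z_n'(x_n)=0$, and apply Step 1 with $\rho_n=\eta_n^{-1/2}$. Since $|z_n''|\le C\eta_n^2$,
$$|z_n'(y_n)|/\eta_n\le C\eta_n^{1/2},\qquad|z_n(y_n)-z_n(x_n)|\le C\eta_n .$$
Evaluate (3.2) at $y_n$. By Proposition 4.1, $P$ is the value of $H$ at the point of $S^-$ over $\bar v$. Inequality (2.2) forces $P=0$ and $\bar v=0$. Hence $\|z_n\|_\infty\to0$, and then $\|z_n'\|_\infty/\eta_n\to0$.

Next evaluate (3.2) where $|w_n|$ is maximal. In the limit, $H$ vanishes at a point of $S^-\cup S^+$ over some $(\bar w,0)$. By (H4) this point lies in $S^-$, and by (2.2) $\bar w=0$. Hence $w_n$ and $w_n'$ tend to zero uniformly.

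Finally evaluate (3.2) at a point where $u_n>\theta$, which exists by Lemma A.1. The limit is of type (ii) or (iii), with $\bar v=0$. Thus $P=H(u_1,0)>0$, a contradiction.

So $P\ge c$ for all nonzero stable steady states, once $\delta_0$ and $\mathcal N$ are small. Since pulses have $P=0$, this proves a).

*Step 3: the shape of the spikes.* Suppose that $u_n>\theta$ on $[x_n-2\rho_n,x_n+2\rho_n]$ with $\rho_n\to\infty$. The limit from Step 1 then satisfies $\bar u\ge\theta$, so it is of type (ii), which is impossible. The components of $\{u>\theta\}$ therefore have bounded length.

A limit centered at points where $u_n=\theta$ must be of type (iii). Hence, for small $\delta_0$ and $\mathcal N$, all crossings of $\theta$ are transversal and every component rises above $\theta'$.

*Step 4: the density of the spikes.* By (3.2), $P\le C(U_x\cdot DU_x+\gamma|U|^2)$ at every point. In (A.3), take $\chi$ supported in $I$, equal to $1$ on its middle half, with $|\chi''|\le C|I|^{-2}$. We get
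$$c|I|\le C\,\big|I\cap\{u>\theta\}\big|+\frac C{\eta^2|I|}.$$
The last term is absorbed when $\eta|I|$ is large. Step 3 converts the resulting lower bound on the measure into the lower bound on the number of spikes. $\square$

## Appendix C. Proofs of Theorems 6.1 and 6.2

From now on, constants may depend on all parameters of the equation. Define the final energy
$$\mathcal E_\infty(U_0)=\inf_{t\ge0}\mathcal E(U(t))\in[-\infty,\infty).$$
As an infimum of continuous functions, it is upper semicontinuous on $X$. Its points of continuity therefore form a residual set. These are the generic data in all our theorems.

We use four lemmas. The first holds on both kinds of domain.

**Lemma C.1.** *Let $\mathcal E_\infty(U_0)$ be finite and put $B(t)=H''(U(t))$. Suppose that there are $\sigma,c_0>0$ such that*

*a) for all large $t$, $\|(A_{B(t)}-\sigma M)h\|\ge c_0\|h\|$ on the domain of $A_{B(t)}$;*

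*b) at arbitrarily large times $t$, the form $G_\sigma$ built from $B(t)$ takes a negative value.*

*Then $\mathcal E_\infty$ is discontinuous at $U_0$.*

**Proof of Lemma C.1.** Assume that $\mathcal E_\infty$ is continuous at $U_0$. We fix a small $r>0$ and then a much smaller $\varepsilon>0$. Choose a large time $t_0$ as in b), with $\mathcal E(U(t_0-1))\le\mathcal E_\infty(U_0)+\varepsilon$. By the assumed continuity, (3.1) and (A.1), every solution $\tilde U$ with datum close enough to $U_0$ satisfies
$$\int_{t_0-1}^\infty\|\tilde U_t\|^2dt\le C\varepsilon,\qquad\sup_{t\ge t_0}\|\tilde U_t\|_\infty\le C\sqrt\varepsilon.\tag{C.1}$$

*A growth estimate.* The difference $h=\tilde U-U$ solves
$$Mh_t=A_{\tilde B}h,\qquad\tilde B=\int_0^1H''(U+sh)\,ds .$$
By (C.1), $\|\tilde B_t\|_\infty\le C\sqrt\varepsilon$ for $t\ge t_0$. While $\|h\|\le r$, the Lipschitz bound in (A.1) gives $\|h\|_\infty\le Cr^{2/3}$, so a) holds for $\tilde B$ with constant $c_0/2$. For small $r$ and $\varepsilon$, (A.5) then shows that
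$$e^{-2\sigma t}\mathcal E_\sigma(h(t))\ \text{ is nonincreasing for $t\ge t_0$, while }\|h\|\le r,\tag{C.2}$$
where $\mathcal E_\sigma$ is built from $\tilde B(t)$. The same monotonicity holds, without a size restriction, for the evolution $\Psi(t,s)$ of the equation linearized along $U$, with $\mathcal E_\sigma$ built from $B(t)$.

*Choice of the perturbation.* Let $t_1=t_0+1$. The set
$$\{g\in L^2:\ \mathcal E_\sigma(\Psi(t_1,t_0)g)<0\}$$
is open, since $\Psi(t_1,t_0)$ is bounded from $L^2$ to $H^1$. It is nonempty: by monotonicity it contains $(\varphi,\psi)$, where $G_\sigma(\varphi)<0$ at time $t_0$ and $\psi$ is the maximizer.

The range of $\Psi(t_0,0)$ is dense in $L^2$, because its adjoint is injective. Here we use backward uniqueness [1]: if $A\ge0$ is self-adjoint and $\|y'+Ay\|\le C\|y\|$, then $y$ cannot vanish at the final time unless it vanishes identically.

We can therefore find a smooth $h_0$, compactly supported in the interior of $\Omega$, with $\mathcal E_\sigma(\Psi(t_1,0)h_0)<0$. Take $\tilde U_0=U_0+sh_0$ with $s>0$ small. Then (C.1) holds, $\|h(t_1)\|<r/2$, and $\mathcal E_\sigma(h(t_1))<0$.

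*The cost of leaving.* By (A.4), $\mathcal E_\sigma(h)\ge-C\|h\|^2$. So (C.2) forces $\|h\|$ to reach $r$ at a first time $t_2>t_1$. On $[t_1,t_2]$ we have $\mathcal E_\sigma(h)<0$, and hence
$$0>2J_\sigma(h)=-\langle\Sigma Mh_t,h\rangle+\sigma\big(\|h_u\|^2-\langle Th_v,h_v\rangle\big).$$
Testing the inhibitor equations with $h_v$ gives $\gamma\|h_v\|\le K\|h_u\|+C\|h_t\|$. By (H1),
$$\langle Th_v,h_v\rangle\le\tfrac12\|h_u\|^2+C\|h_t\|^2 .$$
These three inequalities imply $\|h\|\le C\|h_t\|$, with $C$ independent of $r$ and $\varepsilon$. Consequently,
$$\tfrac34r^2\le2\int_{t_1}^{t_2}\langle h,h_t\rangle\,dt\le C\int_{t_1}^{t_2}\|h_t\|^2dt\le C\varepsilon .$$
This is false when $\varepsilon$ is small compared with $r^2$. $\square$

In the rest of this appendix $\Omega=\mathbb R$.

**Lemma C.2.** *For a generic $H$ satisfying (H1) and (H2), every pulse $\Phi$ has $\ker A_{H''(\Phi)}=\mathbb R\Phi'$, and there are at most countably many pulses up to translation.*

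**Proof of Lemma C.2.** Let $\Phi=(u,v)$ be a pulse and put $\mathcal A=\Sigma D\partial_x^2+H''(\Phi)$. This operator is self-adjoint and Fredholm, and it has the same kernel as $A_{H''(\Phi)}$.

A zero of $\Phi'$ is a center of even symmetry. There is at most one center, since $\Phi$ is not periodic. If there is one, we place it at $0$. Call $x$ *simple* if $\Phi(x)\ne0$, $\Phi'(x)\ne0$, and $\Phi(y)=\Phi(x)$ only for $y=x$ or, when $\Phi$ is even, $y=-x$.

*Step 1: if $\psi\in\ker\mathcal A$ is parallel to $\Phi'$ at all simple points, then $\psi\in\mathbb R\Phi'$.* Since $P=0$,
$$\Phi'\cdot\Sigma D\Phi'=-2H(\Phi).\tag{C.3}$$

Suppose first that $H(\Phi)$ has no zero on some compact interval $I$. The set
$$\Gamma=\{(x,y)\in I\times\mathbb R:\Phi(x)=\Phi(y)\}$$
is compact. If $\Phi'(x)$ and $\Phi'(y)$ are parallel at a point of $\Gamma$, then (C.3) gives $\Phi'(y)=\pm\Phi'(x)$. By uniqueness for the ordinary differential equation, either $y=x$, or $\Phi$ is even and $y=-x$. Call these pairs trivial.

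At every other pair the two tangents are independent, so that pair is isolated in $\Gamma$. Such pairs cannot accumulate at a trivial pair, because $\Phi$ is locally injective there. They are therefore finite in number, and $I$ contains an interval of simple points.

On that interval write $\psi=a\Phi'$. The quantity $\Phi'\cdot\Sigma D\psi'+\nabla H(\Phi)\cdot\psi$ is constant on $\mathbb R$, hence zero. On the interval it equals $-2a'H(\Phi)$. So $a$ is constant, and $\psi=a\Phi'$ everywhere by uniqueness.

Suppose now that $H(\Phi)\equiv0$. By (C.3), every zero of $u'$ is a zero of $\Phi'$. Since $u$ has a positive maximum, $\Phi$ is even and $u'>0$ on $(-\infty,0)$. This whole half-line is simple, so $\psi=a\Phi'$ on it. The first component of $\mathcal A\psi=0$ gives $(a'u'^2)'=0$. Since $a'u'^2=\psi_u'u'-\psi_uu''$ tends to zero at $-\infty$, $a$ is again constant.

*Step 2: perturbations of the potential.* If $x$ is simple, the orbit near $\Phi(x)$ is a single embedded arc. Choose local coordinates in which it is $\{y_2=y_3=0\}$, and let $\zeta$ be any cutoff supported near $\Phi(x)$. The functions $\zeta y_2$ and $\zeta y_3$ belong to $\mathcal B$. Testing with them and using Step 1, we obtain
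$$\psi\in\ker\mathcal A,\quad\int\nabla F(\Phi)\cdot\psi\,dx=0\ \text{ for all }F\in\mathcal B\quad\Longrightarrow\quad\psi\in\mathbb R\Phi',\tag{C.4}$$
provided that either $\Phi$ has no center, or $\Phi$ and $\psi$ are both even.

*Step 3: transversality.* We use the Sard–Smale theorem [22]: a $C^r$ Fredholm map between separable Banach manifolds has a residual set of regular values if $r>\max(\text{index},0)$. Consider the $C^2$ map
$$(\Phi,\mu,H)\longmapsto\Sigma D\Phi''+\mu\Phi'+\nabla H(\Phi)\in L^2,\qquad\Phi\in X\setminus\{0\},\ \mu\in\mathbb R.$$
Multiplication by $\Phi'$ shows that its zeros have $\mu=0$. By (C.4), its derivative is onto at every pulse without a center. The zeros at which the derivative is onto form a manifold, whose projection to $\mathcal B$ is Fredholm of index one. Over a regular value, every pulse without a center has a one-dimensional kernel.

Now restrict to even functions and drop $\mu$. By (C.4), the derivative is onto at every zero. The zeros form a manifold $Z$ whose projection to $\mathcal B$ has index zero. Let $Z'\subset Z$ be the closed subset where the full kernel of $\mathcal A$ has dimension at least two.

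We claim that $Z'$ is nowhere dense. Let $(\Phi,H)\in Z'$. By Step 1, there is a finite sum $F$ of functions $\zeta(y_2^2+y_3^2)$, with $\zeta\ge0$, such that $\int\psi\cdot F''(\Phi)\psi$ is positive definite on $\ker\mathcal A/\mathbb R\Phi'$. The function $\Phi$ remains a pulse for $H+sF$, and $F''(\Phi)\Phi'=0$. By first-order perturbation theory, $\mathcal A+sF''(\Phi)$ has kernel $\mathbb R\Phi'$ for small $s\ne0$. This proves the claim.

At its regular points the projection of $Z$ is a local diffeomorphism, and its critical values are meager. So the image of $Z'$ is meager, which proves the first assertion. The implicit function theorem then isolates each pulse up to translation, and separability of $X$ gives countability. $\square$

The next lemma is a simple instance of concentration compactness [17].

**Lemma C.3.** *Let $\mathcal E_\infty(U_0)$ be finite, and let $t_n\to\infty$ with $\|u(t_n)\|$ bounded. Along a subsequence there are pulses $\Phi_1,\dots,\Phi_m$, with $m\ge0$, and points $x_n^j$ such that*

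*a) $U(t_n,x_n^j+\cdot)\to\Phi_j$ in $C^1_{\rm loc}$, and $\{u(t_n)>\theta\}$ stays within a bounded distance of the points $x_n^j$;*

*b) $\|u(t_n)\|^2\to\sum_j\|(\Phi_j)_u\|^2$ and $\mathcal E_\infty(U_0)=\sum_j\mathcal E(\Phi_j)$.*

*If $m=0$, then $U(t_n)\to0$ in $H^1$.*

**Proof of Lemma C.3.** By (3.1) and (A.1), $\|U_t\|\to0$. The inhibitor equations give $\gamma\|v\|\le K\|u\|+\|Tv_t\|$. So $U(t_n)$ is bounded in $L^2$, and hence in $H^2$ by the equation.

The set $\{u(t_n)>\theta\}$ is then covered by a bounded number of unit intervals. Along a subsequence, group these into clusters of bounded diameter whose mutual distances diverge. In each cluster choose $x_n^j$ with $u(t_n,x_n^j)>\theta$. The local limits are nonzero $H^2$ steady states. By (H1) they cannot touch $\partial\mathcal R$, so they are pulses.

Apply (A.3) with $\chi=0$ on the clusters, $\chi=1$ at distance at least $\rho$ from them, and $\int|\chi''|\le C/\rho$. At distance at least $\rho$ from the clusters, the squared $H^1$ norm of $U(t_n)$ is at most $C/\rho+o(1)$. Together with local convergence, this shows that $\|u\|^2$ and $J$ converge to the sums of their values at the $\Phi_j$. It also gives the last assertion. Finally, $\mathcal E-J\to0$ by (A.2). $\square$

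**Lemma C.4.** *Under (H5), every $U\in X$ with $N$ spikes satisfies*
$$\mathcal E(U)\ge c\|u\|^2-CN.\tag{C.5}$$

**Proof of Lemma C.4.** Let $O$ be the union of the spikes, and let $\chi(x)=\min\{1,\operatorname{dist}(x,\mathbb R\setminus O)\}$. Then $\mathcal E\ge G(u)\ge J(u,\chi v_1)$. We bound the integrand of $J(u,\chi v_1)$ from below on three sets.

* Outside $O$ we have $u\le\theta'$, so $-H(u,0)\ge cu^2$.
* On $\{\chi=1\}$, (H5) gives $-H(u,v_1)\ge cu^2$.
* The remaining set has measure at most $2N$, and there the integrand is at least $cu^2-C$. $\square$

**Proof of Theorems 6.1 and 6.2.** Let the potential satisfy (H5) and the conclusion of Lemma C.2. Let $U_0$ be a point of continuity of $\mathcal E_\infty$ for which $N(t)$ does not tend to infinity. We show that $\|u(t)\|$ is bounded and that all pulses produced by Lemma C.3 are stable.

By (C.5), $\mathcal E_\infty(U_0)$ is finite and $\liminf_{t\to\infty}\|u(t)\|<\infty$. The limit values of the continuous function $\|u(t)\|^2$ form an interval in $[0,\infty]$. By Lemmas C.2 and C.3, the finite ones form a countable set. So $\|u(t)\|$ has a finite limit, and Lemma C.3 applies to every sequence $t_n\to\infty$.

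Suppose that some sequence produces an unstable pulse $\Phi_j$. By Lemma A.2 b), there is a compactly supported $\varphi$ for which the form $G_\sigma$ of $\Phi_j$ is negative for all small $\sigma>0$. By Lemmas A.2 a) and C.2, we can choose such a $\sigma$ that is not an eigenvalue of *any* pulse. We now check the two hypotheses of Lemma C.1.

For b), evaluate the form $G_\sigma$ of $U(t_n)$ at $\varphi(\cdot-x_n^j)$. The translated maximizers are bounded in $H^1$. Passing to a weak limit and using Fatou's lemma, we see that the upper limit of these values is at most the value for $\Phi_j$, which is negative.

If a) failed, there would be times $s_n\to\infty$ and functions $h_n$ with $\|h_n\|=1$ and $\|(A_{B(s_n)}-\sigma M)h_n\|\to0$. These functions are bounded in $H^2$. By (H1) and (H2),
$$\langle(A_{B(s_n)}-\sigma M)h_n,h_n\rangle\le-\gamma+C\int_{\{u(s_n)>\theta\}}|h_n|^2 .$$
So a fixed amount of the mass of $h_n$ stays near one of the clusters that Lemma C.3 provides for $(s_n)$. A local limit there is an eigenfunction of a pulse with eigenvalue $\sigma$. This contradicts the choice of $\sigma$.

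Lemma C.1 now contradicts the continuity of $\mathcal E_\infty$ at $U_0$. Hence all the $\Phi_j$ are stable.

*Conclusion of Theorem 6.1.* If in addition $\mathcal E(U_0)<0$, Lemma C.3 b) shows that one of these stable pulses has negative energy. Thus, when no such pulse exists, $N(t)\to\infty$ at every point of continuity of negative energy. This is case b).

When such a pulse exists, it is orbitally stable by Lemmas C.2 and A.2 c). Nearby data have negative energy, and their solutions stay bounded in $H^1$. Each spike contributes at least $\theta'^2-\theta^2$ to $\int(u^2+u_x^2)$, so $N(t)$ is bounded. This is case a).

*Conclusion of Theorem 6.2.* Shrink $\mathcal N$ and $\delta_0$ so that (H5) and Proposition 3.1 c) hold throughout $\mathcal N$. By Theorem 5.1 there is no stable pulse. At a point of continuity where $N(t)$ does not tend to infinity, we therefore have $m=0$ for every sequence of times, and $U(t)\to0$ in $H^1$. This cannot happen when the energy is negative. In that case (C.5) also gives
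$$\theta^2\,|\{u(\cdot,t)>\theta\}|\le\|u(t)\|^2\le CN(t).\qquad\square$$

## Appendix D. Proof of Theorem 6.3

We first show that every solution converges, by the method of Simon [21]. On $[0,L]$ the energy is bounded below and the orbit is precompact in $C^1$. By (3.1) and (A.1), $U_t\to0$. Any limit point $\Phi$ is a steady state in $X$, and $J(\Phi)=\mathcal E_\infty(U_0)$.

The functional $J$ is analytic near $\Phi$ in $H^1$. Its second derivative $H^1\to(H^1)^*$ is an isomorphism plus a compact operator, so it is Fredholm of index zero. Under these two conditions, the Łojasiewicz–Simon inequality [9] provides $\vartheta\in[\frac12,1)$ such that
$$|J(U)-J(\Phi)|^\vartheta\le C\|J'(U)\|_{(H^1)^*}\qquad\text{for $U$ near }\Phi .$$

Along the solution, $J'(U)=-\Sigma MU_t$. Combined with (A.2), this gives $(\mathcal E-\mathcal E_\infty)^\vartheta\le C\|U_t\|$ near $\Phi$. Unless the solution is already stationary, (3.1) yields
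$$-\frac d{dt}(\mathcal E-\mathcal E_\infty)^{1-\vartheta}\ge c\|U_t\|$$
while $U$ is near $\Phi$. The $L^2$ and $C^1$ topologies agree on the closure of the orbit. Once the solution comes sufficiently close to $\Phi$, its remaining $L^2$ length is therefore too small for it to leave. Hence $U(t)\to\Phi$ in $C^1$.

Suppose that $\Phi$ is unstable. By Lemma A.2, there is a small $\sigma>0$ that is not an eigenvalue and for which $G_\sigma$ takes a negative value. Both hypotheses of Lemma C.1 follow from uniform convergence. So at every point of continuity of $\mathcal E_\infty$, the limit $\Phi$ is stable. It is either the rest state or a pattern as in Theorem 5.1 b).

Negative energy excludes the rest state. Then $\Phi$ has at least $cL$ spikes, separated by points where $u<\theta$. By uniform convergence, $N(t)\ge cL$ for all large $t$. $\square$
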